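\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\GL}{\operatorname{GL}_2^+(\R)}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\setlist[enumerate,1]{label=(\roman*),ref=(\roman*),leftmargin=2.3em,
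  itemsep=.35em,topsep=.45em}
\numberwithin{equation}{section}

\title[A short proof of finiteness for WP totally geodesic curves]
{A short proof of the finiteness of algebraic\\
Weil--Petersson totally geodesic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Zuo showed that the closed algebraic Weil--Petersson totally
geodesic curves in $\M_{g,n}$ are finite in number whenever $2g-2+n>0$.
We give a short proof, which also bounds this number explicitly.
The maximum principle, applied to the flat area, shows that such a curve
is a Teichm\"uller curve. A length--area estimate shows that its parallel
cylinders have equal heights. Two applications of an elementary theorem of
Vorobets then tile a generating surface by a bounded number of squares.
The argument needs no Hodge theory, no sharp asymptotics of the
Weil--Petersson metric, and no measure rigidity.
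\end{abstract}
\maketitle

\section{Introduction}

Which algebraic subvarieties of the moduli space $\M_{g,n}$ are totally
geodesic depends on the choice of metric. For the Teichm\"uller metric,
square-tiled surfaces can give infinitely many totally geodesic curves in
a single moduli space, while Wright \cite{Wright} proved finiteness in
dimension two and higher.

For the Weil--Petersson (WP) metric, Serv\'an \cite{Servan} showed that
totally geodesic subvarieties are locally rigid. Hu and Zuo \cite{HZ} then
proved that finiteness holds already for curves. Hu, Li, Zhang and Zuo
\cite{HLZZ} have since treated higher dimensions, quoting \cite{HZ} for
dimension one. The purpose of this paper is to give a simpler proof of the
theorem of Hu and Zuo. Throughout, curves in $\M_{g,n}$ are irreducible
and may be singular, and we put
\[
 d=3g-3+n,\qquad K=32\,d^2\,2^{2^{16d+1}}.
\]

\begin{maintheorem}\label{thm:finiteness}
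Let $g,n\geq0$ and $2g-2+n>0$. The set of closed algebraic WP totally
geodesic curves in $\M_{g,n}$ is finite. It has at most $(4K)^{2K+n}$
elements.
\end{maintheorem}

The finiteness is \cite[Theorem~A]{HZ}. The bound is a by-product of the
present proof, and we have not tried to optimize it. As $\M_{0,3}$ is a
point, we assume $d\geq1$ from now on.

We fix some terminology. A point of the Teichm\"uller space $\T=\T_{g,n}$
is a marked Riemann surface $X$ of genus $g$ with $n$ labelled punctures.
Its hyperbolic metric, of curvature $-1$, is written $\varrho\,|dw|^2$.
The cotangent space of $\T$ at $X$ is the space $Q(X)$ of holomorphic
quadratic differentials with $\|q\|_1=\int_X|q|<\infty$. A Beltrami
differential $\mu$ represents the tangent vector
$\eta\mapsto\int_X\eta\mu$, and the WP product on $Q(X)$ is
$\langle\eta,q\rangle_{\WP}=\int_X\eta\bar q/\varrho$.
The WP metric is K\"ahler and real analytic \cite{Ahlfors}.
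We call a curve \textbf{WP totally geodesic} if its preimage in $\T$ is
totally geodesic at its smooth points.

A nonzero $q\in Q(X)$ defines a flat metric of area $\|q\|_1$.
Its \textbf{singular points} are the zeros of $q$ and all the punctures.
A \textbf{cylinder} is a maximal open annulus
$(\R/L\Z)\times(0,h)$ of parallel closed geodesics avoiding the singular
points; it has circumference $L$ and \textbf{height} $h$.
A direction is \textbf{periodic} if its cylinders fill the surface up to
a finite graph of segments joining singular points, the
\textbf{critical graph}. The group $\GL$ acts on pairs $(X,q)$ through the
flat charts. The orbit of $(X,q)$ projects onto the
\textbf{Teichm\"uller disk}
\[
 \bigl\{[z\,\bar q/|q|]:z\in\Delta\bigr\}\subset\T,
\]
where $\Delta$ is the unit disk and $[\mu]$ is the deformation of $X$ by
$\mu$. A closed algebraic curve in $\M_{g,n}$ which is the image of this
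disk is a \textbf{Teichm\"uller curve}, \textbf{generated} by $(X,q)$.

Theorem~\ref{thm:finiteness} follows from the next result by counting.

\begin{maintheorem}\label{thm:structure}
Every closed algebraic WP totally geodesic curve
$\mathcal C\subset\M_{g,n}$ has the following properties.
\begin{enumerate}
\item\label{it:disk}
It is a Teichm\"uller curve, generated by some $(X_0,q_0)$.
\item\label{it:heights}
On each surface in $\GL\cdot(X_0,q_0)$, the cylinders in any one periodic
direction have equal heights.
\item\label{it:squares}
Some surface in this orbit is tiled side to side by at most $K$ unit
squares, with all singular points at vertices. In particular,
$\mathcal C$ is arithmetic.
\end{enumerate}
\end{maintheorem}

Apart from the explicit bound, this is \cite[Theorem~B]{HZ}. The overall
plan also belongs to \cite{HZ}: start from the holomorphic WP splitting,
prove equal heights, and control the tiling by two tall transverse
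cylinders. Our contribution is a different proof of each of the three
steps.

For \ref{it:disk}, Hu and Zuo extend the splitting to the boundary,
construct a Higgs subbundle on a semistable family of orientation covers,
and apply Simpson's correspondence. The proof in \cite{HLZZ}, valid in all
dimensions, is closer to ours. It combines a second variation formula for
the flat area with an analysis of maxima along boundary strata. We use
only the inequality \eqref{eq:key}, which comes from the Jacobian of a
quasiconformal map. The same device appears in work on area distortion
\cite{EH}, and the resulting subharmonicity is related to Forni's
variational formulas \cite{Forni}.

For \ref{it:heights}, the sharp expansion of the WP metric and the
computation of the cusp monodromy are replaced by one integral over an
annular cover. We estimate it by the length--area method, in the form
familiar from the minimal norm property \cite{Gardiner,Strebel}.

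For \ref{it:squares}, the study of period lattices and the compactness
theorem of Eskin--Mirzakhani--Mohammadi \cite{EMM} are replaced by
applying one cylinder existence theorem twice. Finiteness through gluing
patterns of parallelograms also occurs in the work of Smillie and Weiss
\cite{SW}.

Beyond textbook material we use four results, each stated where it is
needed: Masur's coarse bound for the WP metric, the lifting theorem of
Earle--Kra--Krushkal, the Veech dichotomy, and Vorobets's cylinder
theorem. No result of \cite{HZ} or \cite{HLZZ} is used.
Section~\ref{sec:wp} sets up the splitting. Sections~\ref{sec:disk}
and~\ref{sec:heights} prove \ref{it:disk} and \ref{it:heights}.
Section~\ref{sec:flat} proves \ref{it:squares} and
Theorem~\ref{thm:finiteness}.

\section{The WP splitting and its growth}\label{sec:wp}

Fix $\mathcal C$ as in Theorem~\ref{thm:structure}. A torsion-free
subgroup of finite index in the mapping class group defines a smooth
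finite cover of $\M_{g,n}$. Let $U$ be the normalization of a component of
the preimage of $\mathcal C$ in this cover. It is a compact Riemann
surface with finitely many points removed, possibly none. Since $\T$ is a
bounded domain, $U=\Gamma\backslash\Delta$ for a lattice $\Gamma$. The map
$U\to\M_{g,n}$ lifts to a locally injective holomorphic map
\[
 f:\Delta\longrightarrow\T,\qquad f(z)=X_z,
\]
equivariant under a homomorphism from $\Gamma$ to the mapping class group.

\begin{lemma}\label{lem:splitting}
The derivative $f'$ vanishes nowhere, and the covector
\[
 q_z:=\frac{\langle\,\cdot\,,f'(z)\rangle_{\WP}}{\|f'(z)\|_{\WP}^2}
 \in Q(X_z)
\]
depends holomorphically on $z$.
\end{lemma}

\begin{proof}
Let $V\subset\Delta$ be a small disk on which $f$ is injective, and choose
$a\in V$ with $f'(a)\neq0$. The map $\exp_{f(a)}^{-1}\circ f$ is real
analytic on $V$. By total geodesy it takes values in $\C f'(a)$ near $a$,
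hence on all of $V$. By invariance of domain, $f(V)$ is therefore a smooth
real surface, and its tangent planes are complex lines by continuity.
Thus $f|_V$ is an injective holomorphic map to a smooth complex curve, so
$f'\neq0$ on $V$.

Total geodesy now gives $\nabla_{\partial_z}f'=\alpha f'$ for some
function $\alpha$. As the metric is K\"ahler, $\nabla$ is the Chern
connection. So every local holomorphic section $\xi$ of $f^*T\T$ satisfies
\[
 \partial_{\bar z}\langle\xi,f'\rangle_{\WP}
 =\langle\xi,\nabla_{\partial_z}f'\rangle_{\WP}
 =\bar\alpha\,\langle\xi,f'\rangle_{\WP}.
\]
This applies to $\xi=f'$ as well, so the quotient $q_z(\xi)$ is
holomorphic.
\end{proof}

By Hermitian duality, $\|q_z\|_{\WP}=1/\|f'(z)\|_{\WP}$ and
\begin{equation}\label{eq:dual}
 \eta\bigl(f'(z)\bigr)
 =\frac1{\|q_z\|_{\WP}^2}\int_{X_z}\frac{\eta\,\bar q_z}{\varrho}
 \qquad\bigl(\eta\in Q(X_z)\bigr).
\end{equation}
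Define the \textbf{normalized area}
\begin{equation}\label{eq:N}
 N(z)=\frac{\|q_z\|_1}{1-|z|^2}.
\end{equation}
For $\gamma\in\Gamma$, replacing $z$ by $\gamma z$ multiplies both
numerator and denominator by $|\gamma'(z)|$. Hence $N$ is a positive
continuous function on $U$.

To bound $N$ we use the following estimate of Masur \cite{MasurWP}; for
the pointed case see \cite[\S3]{Wolpert} or \cite{MZ}. \emph{In an
orbifold chart of the Deligne--Mumford compactification
$\overline\M_{g,n}$, let $t$ be a holomorphic coordinate defining a branch
of the boundary. Then, near any point of that branch,}
\begin{equation}\label{eq:masur}
 \|dt/t\|_{\WP}=O\bigl((\log 1/|t|)^{3/2}\bigr).
\end{equation}

\begin{lemma}\label{lem:growth}
If $s$ is a local coordinate centered at a puncture of $U$, then
$N=O\bigl((\log1/|s|)^{1/2}\bigr)$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_{\hyp}$ be the metric $|dz|/(1-|z|^2)$ on $U$.
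The hyperbolic area of $X_z$ is $2\pi(2g-2+n)$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
 N\leq\sqrt{2\pi(2g-2+n)}\;\frac{\|v\|_{\hyp}}{\|v\|_{\WP}}
 \qquad(0\neq v\in TU).
\end{equation}
Because $\mathcal C$ is closed and algebraic, the map to
$\overline\M_{g,n}$ extends over the puncture and sends it to the
boundary. After replacing $s$ by a root, it lifts to an orbifold chart.
There $t=s^ku(s)$ with $k\geq1$ and $u(0)\neq0$.

Take $v=s\partial_s$. Then $(dt/t)(v)\to k$, so \eqref{eq:masur} gives
$1/\|v\|_{\WP}=O((\log1/|s|)^{3/2})$. The Schwarz lemma gives
$\|v\|_{\hyp}=O((\log1/|s|)^{-1})$. Now apply \eqref{eq:CS}.
\end{proof}

\section{A criterion for Teichm\"uller disks}\label{sec:disk}

\subsection{Subharmonicity of the normalized area}
We use the lifting theorem of Earle, Kra and Krushkal \cite{EKK}.
\emph{If $f:\Delta\to\T$ is holomorphic and $f(0)=X_0$, then
$f(z)=[\mu_z]$ for a holomorphic map $z\mapsto\mu_z$ into the open unit
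ball of $L^\infty$ Beltrami differentials on $X_0$, with $\mu_0=0$.}

The next proposition does not involve the WP metric.

\begin{proposition}\label{prop:area}
Let $f:\Delta\to\T$, $f(z)=X_z$, be any holomorphic map, and let
$q_z\in Q(X_z)$ be a nowhere vanishing holomorphic section of
$f^*T^*\T$. Define $N$ by \eqref{eq:N}.
\begin{enumerate}
\item\label{it:subharmonic}
The function $\log N$ is subharmonic.
\item\label{it:constant}
If $N$ is constant, then for every $a\in\Delta$ the map $f$ is a
biholomorphism onto the Teichm\"uller disk of $(X_a,q_a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\gamma\in\operatorname{Aut}\Delta$, the map $f\circ\gamma$ and the
section $q_{\gamma z}/\gamma'(z)$ have normalized area $N\circ\gamma$.
We may therefore move any given point to the origin.

\emph{The area inequality.}
Choose a lift $\mu_z$ as above. The Schwarz lemma gives
$\|\mu_z\|_\infty\leq|z|$. Uniformize $X_0$ by the upper half-plane $\HH$.
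Let $F_z$ be the quasiconformal homeomorphism of $\C$ that fixes $0$ and
$1$ and has Beltrami coefficient $\mu_z$ on $\HH$ and $0$ elsewhere.
Then $F_z(\HH)$ is the universal cover of $X_z$, and $q_z$ lifts to
$q(z,w)\,dw^2$, where $q$ is holomorphic on the open set
$\{(z,w):w\in F_z(\HH)\}$; see \cite{Bers}. Put
\[
 \psi_z(w)=q\bigl(z,F_z(w)\bigr)\,\bigl(\partial F_z(w)\bigr)^2
 \qquad(w\in\HH).
\]
This is the $(2,0)$-part of $F_z^*q_z$. It is a measurable quadratic
differential on $X_0$, and $\psi_0=q_0$. By the Ahlfors--Bers theorem
\cite{AB}, $F_z$ is holomorphic in $z$, both in the locally uniform
topology and in $W^{1,2}_{\mathrm{loc}}$. Hence $\psi_z$ is holomorphic in
$z$ with values in $L^1_{\mathrm{loc}}$.

The Jacobian of $F_z$ is $|\partial F_z|^2(1-|\mu_z|^2)$. Changing
variables, we obtain
\begin{equation}\label{eq:key}
 N(z)=\int_{X_0}|\psi_z|\,\frac{1-|\mu_z|^2}{1-|z|^2}
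 \;\geq\;\int_{X_0}|\psi_z|\;\geq\;|\Psi(z)|,
\end{equation}
where $\Psi(z)=\int_{X_0}\psi_z\,\bar q_0/|q_0|$. The corresponding
integrals over compact subsets of $X_0$ are holomorphic in $z$ and bounded
by the continuous function $N$. So $\Psi$ is holomorphic, and
$\Psi(0)=N(0)$.

Thus at every point of $\Delta$ the continuous function $\log N$ is
touched from below by a subharmonic function. It therefore satisfies the
sub-mean value inequality, which proves \ref{it:subharmonic}.

\emph{The case of equality.}
Suppose that $N$ is constant. The maximum principle gives
$\Psi\equiv N$, so both inequalities in \eqref{eq:key} are equalities.
The second shows that $\psi_z\bar q_0/|q_0|$ is real and nonnegative
almost everywhere. Being holomorphic in $z$, it is independent of $z$.
Hence
\begin{equation}\label{eq:psi}
 \psi_z=q_0\qquad(z\in\Delta).
\end{equation}
The first equality now gives $|\mu_z|=|z|$ almost everywhere.
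Expand $\mu_z=\sum_{k\geq1}z^k\nu_k$. Parseval's identity on the circle
$|z|=r$ reads
\[
 r^2\|q_0\|_1=\sum_{k\geq1}r^{2k}\int_{X_0}|\nu_k|^2|q_0|
 \qquad(0<r<1).
\]
Therefore $\mu_z=z\nu$, where $\nu=\nu_1$ and $|\nu|=1$ almost everywhere.

It remains to identify $\nu$. Let a dot denote $\partial_z$ at $z=0$,
and write $q_0$ also for the function $q(0,\cdot)$ on $\HH$.
Differentiating \eqref{eq:psi} and the Beltrami equation gives
\[
 \dot q+q_0'\dot F+2q_0\,\partial\dot F=0,\qquad \bar\partial\dot F=\nu.
\]
Apply $\bar\partial$ to the first equation, in the sense of distributions.
Since $\dot q$ and $q_0$ are holomorphic, we find
$q_0'\nu+2q_0\,\partial\nu=0$. Away from the zeros of $q_0$ this says
locally that $\partial(\nu\sqrt{q_0})=0$. By Weyl's lemma, the function
\[
 \nu\,\frac{q_0}{|q_0|}=\frac{\nu\sqrt{q_0}}{\overline{\sqrt{q_0}}}
\]
is antiholomorphic there. It has modulus one, so it is a constant
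$\lambda$ with $|\lambda|=1$. Thus $f(z)=[\lambda z\,\bar q_0/|q_0|]$,
which proves \ref{it:constant}.
\end{proof}

\subsection{Application to the WP splitting}
We return to the map $f$ and the section $q_z$ of Section~\ref{sec:wp}.

\begin{proof}[Proof of Theorem~\ref{thm:structure}\ref{it:disk}]
By Lemma~\ref{lem:splitting} and
Proposition~\ref{prop:area}\ref{it:subharmonic}, $\log N$ is subharmonic
on $U$. At a puncture, Lemma~\ref{lem:growth} gives
$\log N+\varepsilon\log|s|\to-\infty$ for every $\varepsilon>0$. Apply the
maximum principle on a small punctured disk $0<|s|\leq r$ and let
$\varepsilon\to0$. This shows that $N\leq\max_{|s|=r}N$ there. Hence $N$
attains a maximum on $U$ and is constant. By
Proposition~\ref{prop:area}\ref{it:constant}, $f(\Delta)$ is the
Teichm\"uller disk of $(X_0,q_0)$. Its image in $\M_{g,n}$ is
$\mathcal C$.
\end{proof}

From here on, the WP metric enters only through the following identity.

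\begin{corollary}\label{cor:identity}
For every $(X,q)\in\GL\cdot(X_0,q_0)$ there is a constant $c$ such that
\begin{equation}\label{eq:identity}
 \int_X\eta\,\frac{\bar q}{\varrho}=c\int_X\eta\,\frac{\bar q}{|q|}
 \qquad\text{for all }\eta\in Q(X).
\end{equation}
\end{corollary}

\begin{proof}
We have $X=X_a$ for some $a\in\Delta$. Both $(X,q)$ and $(X_a,q_a)$ have
Teichm\"uller disk $f(\Delta)$, so $q\in\C q_a$ by Teichm\"uller's
uniqueness theorem. The tangent line of the disk at $X$ is spanned by the
class of $\bar q/|q|$. By \eqref{eq:dual}, it is also spanned by the class
of $\bar q/\varrho$.
\end{proof}

\section{The equal-height property}\label{sec:heights}

Fix a surface in $\GL\cdot(X_0,q_0)$ and a periodic direction, which we
rotate to be horizontal. Let its cylinders have circumferences $L_j$,
heights $h_j$ and core curves $\gamma_j$. By the flat Gauss--Bonnet
formula, no $\gamma_j$ bounds a disk with at most one puncture. Likewise,
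an unpunctured annulus between two cores would contain no zero,
contrary to the maximality of cylinders. So the $\gamma_j$ are homotopic
to distinct, disjoint, simple closed hyperbolic geodesics.

Let $(X,q)$ be the result of stretching the surface vertically by a large
factor $y$. Its cylinders have circumferences $L_j$ and heights $yh_j$.
We suppress $y$ from the notation; all limits and error terms refer to
$y\to\infty$.

\subsection{The annular covers}
Write the annular cover of $X$ associated with $\gamma_j$, and its
hyperbolic metric, as
\begin{equation}\label{eq:annulus}
 A_j=\{0<\im w<H_j\}/L_j\Z,\qquad
 \frac1\varrho=\frac{H_j^2}{\pi^2}\sin^2\frac{\pi\im w}{H_j}.
\end{equation}
Let $\varphi_j(w)\,dw^2$ be the pullback of $q$ to $A_j$. Denote by $a_j$
the mean of $\varphi_j$ over a horizontal circle; by Cauchy's theorem it
does not depend on the circle. Denote by $b_j$ the mean of
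$\varphi_j/|\varphi_j|$ over $A_j$. Means and integrals on $A_j$ refer to
Euclidean measure in $w$.

\begin{lemma}\label{lem:length-area}
We have $H_j=yh_j+O(1)$, $a_j\to1$ and $b_j\to1$.
\end{lemma}

\begin{proof}
We combine three classical facts.

First, the $j$th cylinder lifts to an essential subannulus of $A_j$.
Monotonicity of the modulus gives $H_j\geq yh_j$.

Second, the closed geodesic of $A_j$ has length $\ell_j=\pi L_j/H_j$.
By the collar lemma \cite[Chapter~4]{Buser}, the neighborhoods of these
geodesics of radius $\operatorname{arcsinh}(1/\sinh(\ell_j/2))$ embed
disjointly in $X$. In the coordinate $w$, this neighborhood omits at each
end of $A_j$ a strip of height
$(H_j/\pi)\arctan\sinh(\ell_j/2)\leq L_j/2$. So the annuli
\[
 B_j=\{L_j/2<\im w<H_j-L_j/2\}/L_j\Z
\]
embed disjointly in $X$, and
\begin{equation}\label{eq:area}
 \sum_j\int_{B_j}|\varphi_j|\leq\|q\|_1=y\sum_jL_jh_j.
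\end{equation}

Third, a closed horizontal trajectory minimizes $\int|\re\sqrt q\,|$ in
its free homotopy class in $X$ \cite[\S24]{Strebel}. At each point, choose
$\sqrt{\varphi_j}$ with nonnegative real part. Every horizontal circle of
$A_j$ projects to a loop homotopic to $\gamma_j$, so
$\re\sqrt{\varphi_j}$ has mean at least $1$ on it. As $B_j$ has area
$L_j(H_j-L_j)$, it follows that
\[
 \int_{B_j}\bigl|\sqrt{\varphi_j}-1\bigr|^2
 =\int_{B_j}\bigl(|\varphi_j|-2\re\sqrt{\varphi_j}+1\bigr)
 \leq\int_{B_j}|\varphi_j|-L_j(H_j-L_j).
\]
Summing over $j$ and using \eqref{eq:area}, we obtain
\[
 \sum_j\int_{B_j}\bigl|\sqrt{\varphi_j}-1\bigr|^2
 +\sum_jL_j(H_j-yh_j)\leq\sum_jL_j^2.
\]
Every term on the left is nonnegative, and hence is $O(1)$. In particular
$H_j=yh_j+O(1)$, and the area of $B_j$ is comparable to $y$. Since
$|\varphi_j-1|\leq|\sqrt{\varphi_j}-1|^2+2|\sqrt{\varphi_j}-1|$,
Cauchy--Schwarz gives
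\[
 \int_{B_j}|\varphi_j-1|=O(\sqrt y).
\]
The mean of $\varphi_j$ over $B_j$ is $a_j$, so $a_j\to1$. Finally,
$\bigl|\varphi_j/|\varphi_j|-1\bigr|\leq2|\varphi_j-1|$, and
$A_j\setminus B_j$ has area $L_j^2$. Hence $b_j\to1$.
\end{proof}

\subsection{Comparing the heights}

\begin{proof}[Proof of Theorem~\ref{thm:structure}\ref{it:heights}]
The differential $dw^2$ is integrable on $A_j$. Its sum over the sheets of
$A_j\to X$, the Petersson series of $\gamma_j$, therefore converges in
$L^1$ to some $\eta_j\in Q(X)$. Take $\eta=\eta_j$ in \eqref{eq:identity}.
The Beltrami differentials $\bar q/\varrho$ and $\bar q/|q|$ are bounded,
so both integrals unfold to $A_j$. By \eqref{eq:annulus},
\[
 \int_{A_j}\bar\varphi_j\,\frac{H_j^2}{\pi^2}\sin^2\frac{\pi\im w}{H_j}
 =c\int_{A_j}\frac{\bar\varphi_j}{|\varphi_j|},
 \qquad\text{that is,}\qquad
 \frac{\bar a_jL_jH_j^3}{2\pi^2}=c\,\bar b_jL_jH_j.
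\]
Here $c$ depends on $y$ but not on $j$. Lemma~\ref{lem:length-area} gives
\[
 h_j^2=\lim_{y\to\infty}\frac{\bar a_jH_j^2}{\bar b_j\,y^2}
 =\lim_{y\to\infty}\frac{2\pi^2c}{y^2},
\]
which is independent of $j$.
\end{proof}

\section{Square tilings and finiteness}\label{sec:flat}

\subsection{Tall cylinders}
We need two facts about flat surfaces. The first is part of the Veech
dichotomy \cite{Veech}; see also \cite{SW}. \emph{If the stabilizer of the
Teichm\"uller disk of $(X,q)$ in the mapping class group acts on the disk
as a lattice, then the direction of every cylinder of $(X,q)$ is
periodic.} This applies throughout $\GL\cdot(X_0,q_0)$, because the
lattice $\Gamma$ acts on $f(\Delta)$ by mapping classes.

The second is an effective form of Masur's theorem on closed trajectories
\cite{MasurCyl}. Its proof, which builds on an argument of Smillie, takes
a few pages of Euclidean geometry.

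\begin{theorem}[{Vorobets \cite[Theorem~1.3]{Vorobets}}]\label{thm:vorobets}
Consider a compact translation surface of area $S$ with a nonempty finite
set of singular points, possibly including marked regular points. Let the
cone angles at these points add up to $2\pi m$. Then there is a cylinder
of circumference at most $2^{2^{4m}}\sqrt S$ and area at least $S/m$.
\end{theorem}

Put $\delta=\bigl(4d\cdot2^{2^{16d}}\bigr)^{-1}$, so that $K=2/\delta^2$.

\begin{corollary}\label{cor:tall}
If $X\in\T$ and $q\in Q(X)$ has area one, then $(X,q)$ has a cylinder of
height at least $\delta$.
\end{corollary}

\begin{proof}
There is at least one singular point, and there are at most $4g-4+2n$.
Their orders $k_i\geq-1$ add up to $4g-4$, and their cone angles are
$(k_i+2)\pi$. The total angle is thus at most
$\bigl(4g-4+2(4g-4+2n)\bigr)\pi=4d\pi$.

Fill in the punctures and, unless $q$ is the square of an Abelian
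differential, pass to the orientation double cover. Mark the preimages of
all singular points. This gives a translation surface with $S\geq1$ and
$m\leq4d$. By Theorem~\ref{thm:vorobets}, it has a cylinder of height at
least $\delta$. Away from the singular points the projection is a locally
isometric covering, so this cylinder covers a cylinder of $(X,q)$ of the
same height.
\end{proof}

\subsection{Bounding the number of squares}

\begin{proof}[Proof of Theorem~\ref{thm:structure}\ref{it:squares}]
\emph{Two transverse directions.}
Scale $(X_0,q_0)$ to area one. It has a cylinder by
Corollary~\ref{cor:tall}, which we rotate to be horizontal. The horizontal
direction is then periodic, and by \ref{it:heights} its cylinders have a
common height. Apply a diagonal matrix of determinant one to make this
height exactly $\delta/2$.

Now apply Corollary~\ref{cor:tall} to the new surface. It gives a cylinder
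of height $h\geq\delta$, which cannot be horizontal. Its direction
$\theta\in(0,\pi)$ is periodic, and by \ref{it:heights} all cylinders in
that direction have height $h$.

\emph{The tiling.}
The critical graph in direction $\theta$ meets each horizontal cylinder in
finitely many parallel segments, running from bottom to top. There is at
least one, since the boundary of the cylinder contains a singular point.
So the two critical graphs cut the surface into parallelograms. These meet
side to side, and their vertices are the points common to both graphs,
which include all singular points.

Each parallelogram spans the full height of one cylinder in each of the
two directions. All of them are therefore copies of the intersection of
two plane strips, of widths $\delta/2$ and $h$ and directions $0$ and
$\theta$. Their common area is
\[
 \frac{\delta h}{2\sin\theta}\geq\frac{\delta^2}{2}=\frac1K,
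\]
so there are at most $K$ of them. A single element of $\GL$ turns them all
into unit squares with horizontal and vertical sides.

The associated translation surface is then tiled by unit squares glued by
translations. It covers $\C/(\Z+i\Z)$ with all singular points over the
origin, so $\mathcal C$ is arithmetic.
\end{proof}

\subsection{Counting the curves}

\begin{proof}[Proof of Theorem~\ref{thm:finiteness}]
By Theorem~\ref{thm:structure}, each closed algebraic WP totally geodesic
curve is generated by a surface glued from $k\leq K$ unit squares by maps
$w\mapsto\pm w+\mathrm{const}$, with its punctures at vertices. Such a
surface is determined by a pairing of the $2k$ horizontal sides, a pairing
of the $2k$ vertical sides, and a choice of one of the $4k$ corners for
each puncture. The surface determines the curve it generates. Hence the
number of curves is at most
\[
 \sum_{k=1}^{K}(2k)^{2k}(4k)^n\leq(4K)^{2K+n}.\qedhere
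\]
\end{proof}

\end{document}
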